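# Twisting and knot Floer homology via the Smith normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K_m$ be obtained from a knot $K$ by $m$ full twists along an unknot $c$. For $\mathrm{lk}(K,c)\neq0$, Azarpendar proved that the dimension of $\widehat{HFK}(K_m)$, its thickness and $\tau(K_m)$ are eventually linear in $m$, and that the extremal Floer groups and Alexander coefficients stabilize. We give a short proof of all these results. One application of the Smith normal form yields a closed formula for the Poincaré polynomial of $\widehat{HFK}(K_m)$, from which everything except $\tau$ can be read off. The statement about $\tau$ holds because a certain sequence of integers is monotone and bounded. The three linearity theorems are obtained for linking number zero as well.

## 1. Introduction

### 1.1. The twisting problem

Let $c\subset S^3$ be an unknot with complementary solid torus $Y$, and let $K\subset Y$ be a knot. Write $K_m$ for the image of $K$ under $\frac1m$-surgery on $c$, which inserts $m$ left-handed full twists. Put $\ell=|\mathrm{lk}(K,c)|$. A disk bounded by $c$ defines a relative homology class in the exterior of $K\cup c$, and $x$ denotes the Thurston norm of this class.

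Baker and Taylor [BT] determined the growth of the genus of $K_m$. For twists on coherently oriented strands, Lambert-Cole [L] and Azarpendar [A1] proved stabilization results for knot Floer homology, and Chen [C] did so for the Alexander polynomial. Alishahi, Gorsky and Liu [AGL] studied limits of link Floer homology under full twists. Van Cott [V] and Roberts [R] bounded $\tau$ of cables and satellites as the framing varies. Azarpendar [A2] then treated every family with $\ell\ne0$.

### 1.2. Summary of the results

The following are Theorems 1.1–1.6 of [A2], numbered as they are there. Coefficients lie in $\mathbb F=\mathbb Z/2$. In Theorems 1.1, 1.5 and 1.6 we drop the hypothesis $\ell\neq0$, a case left open in [A2]. In Theorem 1.5 we also identify the slope.

**Theorem 1.1.** *There are integers $D,d$ with $\dim\widehat{HFK}(K_m)=Dm-d$ for $m\gg0$.*

**Theorem 1.2.** *Suppose $\ell>0$, and set $F_K=\frac14(\ell-x+1)(\ell-x-1)$. Fix $k\ge 1$. If $m\gg0$, then for $0\le j<k$ and every Maslov grading $M$,*
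$$\widehat{HFK}_M\big(K_m,-g(K_m)+j\big)\cong\widehat{HFK}_{M+F_K}\big(K_{m+1},-g(K_{m+1})+j\big).$$

**Theorem 1.3.** *Suppose $\ell>0$. There are a Laurent series $h(t)\in\mathbb Z((t))$ and an integer $\nu\in[-x,0]$ with the following property. For each $k$ and all $m\gg0$, the series $\Delta_{K_m}(t)$ and $t^{m\nu\ell/2}h(t)$ begin in the same degree and have the same first $k$ coefficients.*

**Theorem 1.4.** *Suppose $\ell>0$, and write $\Delta_{K_m}=\sum_i\alpha_{m,i}t^i$. The number of indices $i$ with $\alpha_{m,i+\ell}\ne\alpha_{m,i}$ is constant for $m\gg0$.*

**Theorem 1.5.** *The integer $\tau(K_m)+\binom\ell2m$ is constant for $m\gg0$.*

**Theorem 1.6.** *There are integers $W,W'$ with $\mathrm{th}(K_m)=Wm+W'$ for $m\gg0$.*

All of these except Theorem 1.5 follow from one formula. Set
$$P_m(q,t)=\sum_{M,A}\dim\widehat{HFK}_M(K_m,A)\,q^Mt^A,$$
$$Z_a=q^{a(a+1)}t^{a\ell}\quad(a\in\mathbb Z),\qquad S_n(X,X')=\sum_{i=0}^nX^{n-i}X'^{\,i}.$$
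The symbol $\doteq$ means equality up to a power of $t$, which may depend on $m$.

**Theorem 1.7.** *For any $\ell\ge0$ there are an integer $N$ and Laurent polynomials $p_a,r_a$ in $q,t$ with nonnegative integer coefficients, only finitely many of them nonzero, such that for all $m\ge N$*
$$P_m\doteq\sum_a p_aZ_a^m+\sum_a r_a\,S_{m-N}(Z_{a-1},Z_a).\tag{1.1}$$

For example, the torus knots $T_{2,1-2m}$ have $\ell=2$ and $P_m\doteq1+(qt+q^2t^2)S_{m-2}(Z_0,Z_1)$.

**Remark 1.8.** Taking mirror images gives the corresponding results for right-handed twists, that is, for $m\to-\infty$. Only Theorem 1.2 changes form: it then concerns the gradings $g-j$, and the shift is $-F_K$. Both signs of surgery appear in [A2]. Ours is the one in its abstract and its bordered computation, and Theorem 1.2 as stated requires it. Indeed, the family $T_{2,2m+1}$ has $F_K=0$, while its lowest group lies in Maslov grading $-2m$.

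### 1.3. Organization of the paper

Section 2 states the results we quote. Section 3 proves Theorems 1.7 and 1.1, and Sections 4–7 prove the rest. No result of [A2] is assumed.

Three ideas are taken from [A2]: the box tensor product we start from, the normalization of its Maslov grading by the empty solid torus, and the computation of $F_K$ from symmetry and the genus formula. The grading calculation is of the kind done in [A2] and, for the Mazur pattern, in [PW].

The difference lies in how the homology is found. Apart from a fixed quotient, the box tensor product is the reduction modulo $u^m$ of a single complex over $\mathbb F[u]$, and we diagonalize that complex once. This replaces the immersed curves, the bounds on minimal cycles and relations, the far decomposition and the shift-equivariant bases of [A2]. Reading chains of $\rho_{23}$ as powers of a variable, and simplifying bases over $\mathbb F[u]$, are familiar from [LOT, Chapter 11].

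Our proof for $\tau$ uses no bordered theory. It follows the pattern of Van Cott's argument for cables [V], which Baker and Motegi [BM] also used for the slice genus of coherent families. Its two ingredients are known and are credited in Section 6.

## 2. Background

### 2.1. Knot Floer homology and the genus

For a knot $J\subset S^3$, the group $\widehat{HFK}(J)$ does not depend on the orientation of $J$. Its graded Euler characteristic is $\Delta_J$, it is nonzero in Maslov grading $0$, and
$$\widehat{HFK}_M(J,A)\cong\widehat{HFK}_{M-2A}(J,-A)\tag{2.1}$$
by [OS1]. Its extreme Alexander gradings are $\pm g(J)$ [OS2].

As in [A2], the Thurston norm enters through the following theorem, which holds for either direction of twisting.

**Theorem 2.1** ([BT, Theorem 5.3]). *If $\ell>0$, then $2g(K_m)-\ell xm$ is constant for $m\gg0$.*

We also use the elementary bound $x\ge\ell-1$; see [BM, Section 2].

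### 2.2. Type A and type D invariants

This subsection quotes [LOT, Chapters 10 and 11, especially Theorems 10.43, 11.19 and 11.26]. The conventions are those summarized in [PW, Section 2].

An admissible bordered diagram for $(Y,K)$, with basepoints $z,w$, gives a finite-dimensional $A_\infty$-module $V=V_0\oplus V_1$ over the torus algebra. The summands correspond to the two idempotents. The operations $\mu_k$ vanish for large $k$. Ignoring $w$ gives a module $V^z$ with the same generators, which is $\widehat{CFA}(Y)$.

**Pairing.** The knot $K_m$ is the satellite with pattern $K$ whose companion is the unknot with framing $-m$. For $m\ge1$, the complement of this framed unknot has a type D structure $\mathcal D_m$ with a generator $\eta$ in idempotent $0$, generators $\xi_1,\dots,\xi_m$ in idempotent $1$, and
$$\delta^1\eta=\rho_3\otimes\xi_1+\rho_1\otimes\xi_m,\qquad\delta^1\xi_i=\rho_{23}\otimes\xi_{i+1}\ \ (i<m),\qquad\delta^1\xi_m=0.$$
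The homology of $C_m=V\boxtimes\mathcal D_m$ is $\widehat{HFK}(K_m)$. The homology of $V^z\boxtimes\mathcal D_m$ is $\widehat{HF}(S^3)$.

**Gradings.** The grading group $G$ consists of quadruples, with product
$$(k;a,b;n)(k';a',b';n')=(k+k'+ab'-a'b;\ a+a',\ b+b';\ n+n').$$
Put $\lambda=(1;0,0;0)$. The algebra is graded multiplicatively by
$$\mathrm{gr}\,\rho_1=(-\tfrac12;\tfrac12,-\tfrac12;0),\quad\mathrm{gr}\,\rho_2=(-\tfrac12;\tfrac12,\tfrac12;0),\quad\mathrm{gr}\,\rho_3=(-\tfrac12;-\tfrac12,\tfrac12;0),$$
so $\mathrm{gr}\,\rho_{23}=(-\frac12;0,1;0)$. The element $\mu_{k+1}(v,\rho_{I_1},\dots,\rho_{I_k})$ has grading $\lambda^{k-1}\,\mathrm{gr}\,v\;\mathrm{gr}\,\rho_{I_1}\cdots\mathrm{gr}\,\rho_{I_k}$.

The grading set of $V$ is a transitive right $G$-set. A choice of base point identifies it with $\langle\sigma\rangle\backslash G$, where $\sigma$ is the grading of the periodic domain given by a meridian disk of $Y$. The middle coordinates of $\sigma$ are $(0,1)$. Its last coordinate is the signed intersection number of that disk with $K$, and we orient $K$ so that it is $+\ell$. Deleting the last coordinate gives the grading on $V^z$.

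A term $\rho\otimes\zeta'$ of $\delta^1\zeta$ imposes $\mathrm{gr}\,\zeta'=\lambda^{-1}(\mathrm{gr}\,\rho)^{-1}\mathrm{gr}\,\zeta$. Hence $\mathcal D_m$ is graded by $G/\langle\sigma_m\rangle$, where
$$\mathrm{gr}\,\eta=(0;0,0;0),\qquad\mathrm{gr}\,\xi_i=(-\tfrac12;\tfrac12,\tfrac12-i;0),\qquad\sigma_m=(\tfrac{1-m}2;1,-m;0).$$

A generator $v\otimes\zeta$ of $C_m$ is graded by the double coset of $\mathrm{gr}\,v\cdot\mathrm{gr}\,\zeta$. The double cosets of two generators differ by a unique central element $(k;0,0;n)$. Here $k$ is the difference of their $z$-normalized Maslov gradings $M_z=M-2A$, and $n$ is the difference of their Alexander gradings. The grading $M_z$ vanishes on the homology of $V^z\boxtimes\mathcal D_m$.

We call $q^{M_z}t^{-A}$ the *weight* of a homogeneous element. The differential multiplies weights by $q^{-1}$. By (2.1), the weights of a homogeneous basis of $H_*(C_m)$ sum to $P_m$.

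**The empty solid torus.** The module $V^z$ is graded homotopy equivalent to the module of the standard genus one diagram of $Y$, by an equivalence that identifies the grading sets. The latter module has a single generator $v_0$. It lies in idempotent $0$ and satisfies $\mu_3(v_0,\rho_3,\rho_2)=v_0$.

## 3. Homology of the box tensor product

### 3.1. General structure

Let $Q=V_1\otimes\mathbb F[u]$. Write $\rho_{23}^{\otimes i}$ for $i$ consecutive inputs $\rho_{23}$. For $y\in V_1$ and $v\in V_0$, define elements of $Q$ by
$$\partial_Qy=\sum_{i\ge0}u^i\mu_{i+1}(y,\rho_{23}^{\otimes i}),\qquad\phi(v)=\sum_{i\ge0}u^i\mu_{i+2}(v,\rho_3,\rho_{23}^{\otimes i}),\qquad\psi(v)=\mu_2(v,\rho_1),$$
and extend $\partial_Q$ linearly over $\mathbb F[u]$. None of these depends on $m$.

Identify $y\otimes\xi_{i+1}$ with $u^iy$. By the definition of $\boxtimes$, the subspace $Q/u^mQ\subset C_m$ is a subcomplex with differential $\partial_Q$, and
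$$\partial(v\otimes\eta)=\mu_1(v)\otimes\eta+\phi(v)+u^{m-1}\psi(v).\tag{3.1}$$
Since this holds for every $m$, we have $\partial_Q^2=0$. The quotient complex is $(V_0,\mu_1)$. Thus $H_*(C_m)$ is the direct sum of the kernel and cokernel of the connecting map
$$\theta_m:H_*(V_0,\mu_1)\longrightarrow H_*(Q/u^mQ).$$

### 3.2. Gradings

**Lemma 3.1.** *Each generator $v$ of $V$ has an integer $a$, called its level, and a monomial $\omega(v)$, both independent of $m$, with the following property. Up to one overall power of $t$, the weights in $C_m$ are*
$$\mathrm{wt}(v\otimes\eta)=\omega(v)Z_a^m\quad(v\in V_0),\qquad\mathrm{wt}(u^iv)=\omega(v)Z_a^{m-i}Z_{a-1}^i\quad(v\in V_1).$$
*The maps $\mu_1$ and $\partial_Q$ preserve levels.*

*Proof.* As base point of the grading set of $V$, take a lift of the grading of $v_0$. The relation $\mu_3(v_0,\rho_3,\rho_2)=v_0$ determines the first coordinate of $\sigma$. Since $\lambda\,\mathrm{gr}\,\rho_3\,\mathrm{gr}\,\rho_2=(-\frac12;0,1;0)$, we get $\sigma=(-\frac12;0,1;\ell)$.

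For every $m$, the element $v_0\otimes\eta$ generates $\widehat{HF}(S^3)$, so the identity double coset has $M_z=0$. Therefore the double coset of each generator of $C_m$ contains an element $(k;0,0;n)$, and that generator has weight $q^kt^{-n}$ up to an overall power of $t$. In particular, any representative $(k;a,b;n)$ of such a double coset has $a,b\in\mathbb Z$.

The group law gives
$$\sigma^{-(am+b)}\,(k;a,b;n)\,\sigma_m^{-a}=\Big(a(a+1)m+k+ab+\tfrac{b-a}2;\ 0,0;\ n-\ell(am+b)\Big).$$
So the weight belonging to $(k;a,b;n)$ is
$$q^{k+ab+(b-a)/2}\,t^{\ell b-n}\,Z_a^m.\tag{3.2}$$
This proves the formula for $v\in V_0$.

For $v\in V_1$, write $\mathrm{gr}\,v=(k;a-\frac12,b-\frac12;n)$. Then
$$\mathrm{gr}\,v\cdot\mathrm{gr}\,\xi_i=\big(k'-(a-\tfrac12)i;\ a,\ b-i;\ n\big),$$
where $k'$ is independent of $i$ and $m$. By (3.2), raising $i$ by one multiplies the weight by $q^{-2a}t^{-\ell}=Z_{a-1}/Z_a$. This proves the second formula.

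Finally, $\lambda$, $\sigma$ and $\mathrm{gr}\,\rho_{23}$ have second coordinate zero, so $\mu_1$ and $\partial_Q$ preserve levels. ∎

### 3.3. The normal form

By Lemma 3.1, $Q$ splits by level into finitely generated free complexes over $\mathbb F[u]$. The summand of level $a$ is bigraded: a generator $v$ has degree $\omega(v)$, the variable $u$ has degree $Z_{a-1}/Z_a$, and $\partial_Q$ has degree $q^{-1}$.

The ring $\mathbb F[u]$ is a principal ideal domain. Hence the cycles in each summand have a graded complement, and the map from that complement to the cycles has a homogeneous Smith normal form. (If $u$ has trivial degree, use the ordinary Smith normal form in each bidegree.) We obtain a homogeneous $\mathbb F[u]$-basis $\{f_j\}\cup\{e_j,e_j'\}$ of $Q$ with
$$\partial_Qf_j=0,\qquad\partial_Qe_j=\pi_j(u)\,e_j',\qquad\partial_Qe'_j=0,\qquad\pi_j\ne0.$$
Each basis element has a level, and the second formula of Lemma 3.1 applies to it.

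Let $k_j\ge0$ be the order of vanishing of $\pi_j$ at $u=0$. For $m>\max k_j$, the homology $H_*(Q/u^mQ)$ has the basis
$$u^if_j\ \ (0\le i<m),\qquad u^ie_j'\ \ (0\le i<k_j),\qquad u^{m-i}e_j\ \ (1\le i\le k_j).\tag{3.3}$$

### 3.4. Proofs of Theorems 1.7 and 1.1

*Proof of Theorem 1.7.* Fix cycles representing a basis of $H_*(V_0,\mu_1)$, each homogeneous for the level and for $\omega$. Let $v$ be one of them.

By (3.1), $\phi(v)+u^{m-1}\psi(v)$ is a cycle modulo $u^m$. So $\partial_Q\phi(v)$ is divisible by $u^{m-1}$ for every $m$, and must vanish. Hence
$$\phi(v)=\sum_j\beta_j(u)f_j+\sum_j\gamma_j(u)e_j'$$
for fixed polynomials $\beta_j,\gamma_j$. Choose $L\ge1$ larger than all the $k_j$ and all the degrees of the $\beta_j$, for all of the finitely many $v$. Put $N=L+2$ and let $m\ge N$.

Call $u^if_j$ a *middle class* if $L\le i\le m-2$. The other elements of (3.3) are the *end classes*:
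$$u^if_j\ \ (0\le i<L),\qquad u^ie_j'\ \ (0\le i<k_j),\qquad u^{m-1}f_j,\qquad u^{m-i}e_j\ \ (1\le i\le k_j).$$
This list is indexed by the same set for every $m$.

We claim that $\theta_m$ takes values in the span of the end classes, and that its matrix does not depend on $m$. There are two terms to consider.

- The class of $\phi(v)$ is $\sum\beta_jf_j+\sum(\gamma_j\bmod u^{k_j})\,e_j'$.
- Modulo $u^m$, the cycle $u^{m-1}\psi(v)$ is a fixed $\mathbb F$-linear combination of the elements $u^{m-1}f_j$, $u^{m-1}e_j$ and $u^{m-1}e_j'$. Those of the last kind are boundaries. An element $u^{m-1}e_j$ can appear only if it is a cycle, that is, if $k_j\ge1$.

This proves the claim.

By Lemma 3.1, each $v\otimes\eta$ and each end class has weight $\omega Z_a^m$, for some monomial $\omega$ and integer $a$ independent of $m$. A nonzero matrix entry from weight $\omega Z_a^m$ to weight $\omega'Z_{a'}^m$ forces $\omega'Z_{a'}^m=q^{-1}\omega Z_a^m$ for all $m\ge N$. Hence $Z_{a'}=Z_a$ and $\omega'=q^{-1}\omega$.

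The matrix therefore splits into fixed blocks indexed by the pairs $(\omega,Z_a)$. Its kernel, together with its cokernel in the span of the end classes, contributes a sum $\sum_ap_aZ_a^m$ of the required form.

The middle classes all survive in the cokernel of $\theta_m$. If $f_j$ has level $a$, its middle classes contribute
$$\omega(f_j)\sum_{i=L}^{m-2}Z_a^{m-i}Z_{a-1}^i=\omega(f_j)\,Z_a^2Z_{a-1}^L\;S_{m-N}(Z_{a-1},Z_a).$$
Summing over $j$ gives (1.1). ∎

*Proof of Theorem 1.1.* Put $q=t=1$ in (1.1), and note that $S_{m-N}(1,1)=m-N+1$. ∎

The proof shows that $D$ is the rank of the $\mathbb F[u]$-module $H_*(Q)$.

## 4. Stabilization of the extremal groups

*Proof of Theorem 1.2.* Let $R_m$ be the right side of (1.1). Let $a_-$ and $a_+$ be the least and greatest $a$ for which one of $p_a,r_a,r_{a+1}$ is nonzero.

Since $\ell>0$, the exponent of $t$ in $Z_a$ increases strictly with $a$. Hence, below any fixed $t$-degree and for $m\gg0$, the polynomial $Z_{a_-}^{-m}R_m$ agrees with the fixed Laurent series
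$$p_{a_-}+r_{a_-+1}\,Z_{a_-}^{-N}\sum_{i\ge0}\big(Z_{a_-+1}/Z_{a_-}\big)^i.$$
This series is nonzero, because its two summands have nonnegative coefficients and do not both vanish.

So for each $j\ge0$ there is a Laurent polynomial $s_j(q)$ such that, for $m\gg0$, the group $\widehat{HFK}(K_m,-g(K_m)+j)$ has Poincaré polynomial $q^{a_-(a_-+1)m}s_j(q)$. This is the asserted isomorphism, with shift $a_-(a_-+1)$. It remains to show that this number equals $F_K$.

The same argument in $t^{-1}$ shows that each further twist shifts the top group by $a_+(a_++1)$. It also shows that the extreme exponents of $t$ in $R_m$ are $a_\pm\ell m+\text{const}$. Their difference is $2g(K_m)$, so Theorem 2.1 gives
$$a_+-a_-=x.\tag{4.1}$$
By (2.1), the top group is the bottom group with its Maslov grading raised by $2g(K_m)$. Comparing slopes in $m$ gives $a_+(a_++1)-a_-(a_-+1)=\ell x$, that is,
$$x\,(a_++a_-+1)=\ell x.$$
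If $x>0$, then $a_-=\frac12(\ell-x-1)$, and so $a_-(a_-+1)=F_K$.

If $x=0$, then $\ell=1$ because $x\ge\ell-1$, and so $F_K=0$. Also $a_+=a_-$, so $R_m=p_{a_-}Z_{a_-}^m$. This contains a term of Maslov grading $0$ for every large $m$, which forces $a_-(a_-+1)=0$. ∎

## 5. Stabilization of the Alexander polynomial

Assume $\ell>0$. As observed by Chen and recorded in [A2], the results of this section also follow from the Torres formula. We read them off from (1.1).

At $q=-1$ we have $Z_a=t^{a\ell}$, since $a(a+1)$ is even. Moreover
$$(1-t^\ell)\,S_n\big(t^{(a-1)\ell},t^{a\ell}\big)=t^{(a-1)\ell n}-t^{a\ell n+\ell}.$$
Hence there are fixed $c_a\in\mathbb Z[t^{\pm1}]$ such that, for $m\ge N$,
$$(1-t^\ell)\,\Delta_{K_m}(t)\doteq\sum_{a=a_-}^{a_+}c_a(t)\,t^{a\ell m}.\tag{5.1}$$

*Proof of Theorem 1.4.* The number in question is the number of nonzero coefficients on the left of (5.1). For $m\gg0$ the summands on the right have disjoint supports. The number is then the total number of nonzero coefficients of the $c_a$. ∎

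*Proof of Theorem 1.3.* Let $a'\le a''$ be the first and last indices with $c_a\ne0$, and put $\nu=a'-a''$. By (4.1), $-x\le\nu\le0$.

For $m\gg0$, equation (5.1) shows that $\Delta_{K_m}$ has breadth $-\nu\ell m+\text{const}$. Since $\Delta_{K_m}$ is symmetric, its lowest exponent is $m\nu\ell/2+n_0$ for a fixed integer $n_0$. Let $h(t)$ be the expansion of $c_{a'}/(1-t^\ell)$ in $\mathbb Z((t))$, shifted so that it begins in degree $n_0$.

Divide (5.1) by $1-t^\ell$. The summands with $a>a'$ affect only degrees at least $\ell m-\text{const}$ above the lowest one. For $m\gg0$, the first $k$ coefficients are therefore those of $t^{m\nu\ell/2}h(t)$. ∎

## 6. Stabilization of the tau invariant

We use the following facts from [OS3]. The invariant $\tau$ is a concordance homomorphism, a crossing change alters it by at most one, and $\tau(T_{p,-r})=-\frac12(p-1)(r-1)$ for coprime $p,r>0$. Furthermore, let $X$ be the four-ball with a $(-1)$-framed two-handle attached along an unknot. If $J\subset\partial X$ bounds a smoothly embedded disk in $X$ representing $\pm\ell$ times a generator of homology, then [OS3, Theorem 1.1] gives
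$$2\tau(J)+\ell-\ell^2\le0.\tag{6.1}$$

Put $T_m=\tau(K_m)+\binom\ell2m$. The first lemma below is a standard consequence of (6.1); see [S] and [BD] for analogues for $\nu^+$ and $\Upsilon$. The second is a weak form of Roberts' bounds [R].

**Lemma 6.1.** *The sequence $T_m$ is nondecreasing.*

*Proof.* Form the slice knot $K_m\mathbin\#-K_m$, placing the second summand away from the twisting disk. Attach a $(-1)$-framed two-handle to $B^4$ along $c$. In the new boundary, this knot has gained one right-handed twist and has become $K_{m-1}\mathbin\#-K_m$. Its slice disk represents $\pm\ell$ times a generator. By (6.1), $\tau(K_{m-1})-\tau(K_m)\le\binom\ell2$, which says that $T_{m-1}\le T_m$. ∎

**Lemma 6.2.** *The sequence $(T_m)_{m\ge1}$ is bounded.*

*Proof.* Let $J\subset Y$ be the $(\ell,1)$ torus pattern, or an unknot in a ball if $\ell=0$. With suitable orientations, $K$ and $J$ are homotopic in $Y$. They therefore differ by some number $n$ of crossing changes inside $Y$. Twisting is a diffeomorphism of $Y$, so $K_m$ and $J_m$ also differ by $n$ crossing changes. Hence $|\tau(K_m)-\tau(J_m)|\le n$.

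If $\ell\le1$, then $J_m$ is unknotted and $\binom\ell2=0$. If $\ell\ge2$, then $J_m=T_{\ell,1-\ell m}$, and $\tau(J_m)+\binom\ell2m=\ell-1$ for $m\ge1$. In either case $T_m$ is bounded. ∎

*Proof of Theorem 1.5.* A bounded nondecreasing sequence of integers is eventually constant. ∎

## 7. Stabilization of thickness

The thickness $\mathrm{th}(K_m)$ is the difference between the largest and smallest values of $M-A$ on $\widehat{HFK}(K_m)$. Equivalently, it is the breadth of $P_m(q,q^{-1})$.

*Proof of Theorem 1.6.* Put $t=q^{-1}$ in (1.1). The overall power of $t$ does not affect the breadth. No terms cancel, since all coefficients are nonnegative.

The extreme exponents of $S_{m-N}(q^e,q^{e'})$ are $(m-N)e$ and $(m-N)e'$. So the highest exponent on the right of (1.1) is the maximum of finitely many affine functions of $m$ with integer coefficients, and the lowest is a minimum of such functions. For $m\gg0$, each is given by a single affine function, and hence so is their difference. ∎
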